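# Wave speeds without logarithms in the expansions for travelling waves of the Burgers-Huxley equation.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expansions of the Burgers-Huxley travelling waves near a pole are studied for an arbitrary integer Fuchs index $k\ge3$. For three real equilibria it is proved that the logarithms disappear at exactly $k$ wave speeds, counted with multiplicity, and that all of these speeds are real. The speeds are located and their limit distribution is found. Two families of expansions at infinity, earlier stated to be convergent, are shown to diverge in general.

## 1. Introduction.

After a scaling, travelling waves of the Burgers-Huxley equation
$$u_t+\alpha uu_x=Du_{xx}+\beta u+\gamma u^2-\delta u^3,\qquad D>0,\ \delta>0, \tag{1.1}$$
are solutions of
$$w_{zz}-\alpha ww_z+C_0w_z+\beta w+\gamma w^2-2w^3=0 . \tag{1.2}$$
Here $C_0$ is the wave speed. The coefficients are real unless the contrary is stated.

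Efimova, Kudryashov and Chmykhov [1] listed the expansions of solutions of (1.2) by means of power geometry [2]. For an infinite sequence of values of $\alpha$, an expansion near a pole has an integer Fuchs index $k$ and contains logarithms unless a compatibility condition holds. In [1] this condition is solved only for $k=4$.

The condition matters for exact solutions. When it holds, the equation has infinitely many Laurent series, and Eremenko's method [3] does not apply. Meromorphic solutions of subfamilies of (1.2) were found in [4, 5]; in [5] the integer indices other than $1,2,3,4,6$ remain open. Demina's classification of integrable Liénard equations [6] is also incomplete in the resonant case. A compatibility polynomial of a similar kind, for a different equation, is studied in [7]. We know of no earlier description of the solutions of the compatibility condition of (1.2) for general $k$.

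We give such a description for all $k\ge3$ at once (Theorems 1 and 2). We also correct the statement in [1] that all the expansions converge (Theorem 3). Divergence is known to be generic among saddle-nodes [8, 9], but this does not decide the question for a given equation.

Section 2 contains the compatibility condition and the main theorem. Sections 3 and 4 concern continuation of solutions to complex $z$, and section 5 completes the proof. Large indices are treated in section 6, and expansions at infinity in section 7.

## 2. The compatibility condition of equation (1.2).

Put
$$P(w)=w^3-\tfrac{\gamma}{2}w^2-\tfrac{\beta}{2}w=(w-e_1)(w-e_2)(w-e_3),\qquad E=e_1+e_2+e_3 .$$
The equilibria $e_i$ are real and distinct when $\beta\ne0$ and $\gamma^2+8\beta>0$.

The asymptotic form $w\sim c/z$ requires $2c^2-\alpha c-2=0$. Choose a root $c$ and set
$$\lambda=2c^2,\qquad z=-ct,\qquad b=\frac{cC_0+E}{\lambda+1}. \tag{2.1}$$
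With a dot for $d/dt$, equation (1.2) becomes
$$\ddot w=f(w)\dot w+\lambda P(w),\qquad f(w)=(2-\lambda)w+(\lambda+1)b-E . \tag{2.2}$$
From now on the $e_i$ are arbitrary, and $b$ represents the speed. Equation (2.2) keeps its form under
$$(w,t,b,e_1,e_2,e_3)\to(-w,-t,-b,-e_3,-e_2,-e_1). \tag{2.3}$$
The Fuchs index of $w\sim-1/t$ is $k=\lambda+2$. A compatibility condition arises when $\lambda$ is a positive integer, that is, for $c=\pm\sqrt{\lambda/2}$ and $\alpha=(\lambda-2)/c$.

Let $s_1,s_2,s_3$ be the elementary symmetric functions of $b-e_1$, $b-e_2$, $b-e_3$. Put
$$u=w-b,\qquad p(u)=u^2+s_1u+s_2,\qquad h=\dot w-p(u).$$
Then $P=up+s_3$ and $f=(2-\lambda)u+s_1$, so that
$$\dot u=p(u)+h,\qquad \dot h=\lambda(s_3-uh). \tag{2.4}$$

A Laurent solution $w=-1/t+\dots$ expresses $h$ as a series in $1/u$ with $h=O(u)$. It satisfies
$$(p+h)\frac{dh}{du}=\lambda(s_3-uh), \tag{2.5}$$
which forces $h=\sum_{n\ge1}h_nu^{-n}$. Conversely, such a series gives a Laurent solution through $dt=du/(p+h)$. The coefficients obey $(\lambda-n)h_n=F_n$, where $F_1=\lambda s_3$ and
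$$F_n=(n-1)s_1h_{n-1}+(n-2)s_2h_{n-2}+\sum_{i+j=n-2}i\,h_ih_j,\qquad n\ge2. \tag{2.6}$$
Thus logarithms are absent if and only if $R:=F_\lambda=0$.

By induction $R=s_3Q$, where $Q$ is a polynomial in $s_1,s_2,s_3$ with nonnegative coefficients that contains the term $s_1^{\lambda-1}$. It is homogeneous of degree $\lambda-1$ in the variables $b-e_i$. Hence $R$ has degree exactly $k$ in $b$. Up to positive factors, for $\lambda=1,2,3,4$,
$$Q=1,\qquad s_1,\qquad 2s_1^2+s_2,\qquad 9s_1^3+12s_1s_2+4s_3 .$$
The case $\lambda=2$ is the condition found in [1]. The zeros $b=e_i$ of $s_3$ correspond to the known kinks $h\equiv0$.

**Theorem 1.** *Let $\lambda$ be a positive integer.*

*(a) If $e_1<e_2<e_3$, then $Q$ has $\lambda-1$ simple real zeros*
$$e_1<b_1<\dots<b_{\lambda-1}<e_3 .$$
*So the expansion with $w\sim c/z$ has no logarithms exactly at the $k$ real speeds*
$$C_0=\frac{(\lambda+1)b-E}{c},\qquad b\in\{e_1,e_2,e_3,b_1,\dots,b_{\lambda-1}\}.$$

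*(b) The zero $b_j$ lies in the closed interval between $e_2$ and $a_j=e_1+j(e_3-e_1)/\lambda$, and $b_j=e_2$ only if $a_j=e_2$. Hence the $k$ speeds are distinct unless $e_2$ is one of the $a_j$, in which case exactly two coincide.*

*(c) For arbitrary complex $e_i$, all zeros of $R$ lie in the convex hull of $e_1,e_2,e_3$.*

The idea of the proof is to represent $\pi Q$ as the imaginary part of a function that never vanishes, and to follow the argument of that function. The non-vanishing is the hard step, and it takes the next two sections.

## 3. Continuation of solutions to complex values of $t$.

Here $\lambda>0$ need not be an integer. Consider the system
$$\dot x=\eta-q(x),\qquad \dot\eta=\kappa(S+x\eta), \tag{3.1}$$
where $q$ is a real monic quadratic, $S$ is real and $\kappa>0$.

Equation (2.2) takes this form in two ways. The *first form* is (2.4), with $x=u$, $\eta=-h$ and time $-t$.

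For the *second form* put
$$\nu=\lambda/2,\qquad (\nu+2)d=(\nu+1)E-(\lambda+1)b,\qquad x=w-d .$$
Define $q$ and $S$ by $P=xq(x)+S$, and put $\eta=q(x)+\dot w/\nu$. Then $f=2x-\nu q'(x)$ and
$$\dot x=\nu(\eta-q(x)),\qquad \dot\eta=2(S+x\eta). \tag{3.2}$$
This is (3.1) in the time $\nu t$.

For a holomorphic solution of (3.1) on a simply connected domain define
$$G=\Big|\exp\int q'(x)\,dt\Big|\;\operatorname{Im}x .$$
This is the function that occurs in Hille's Green transform [10]. Along horizontal lines
$$\frac{\partial G}{\partial\operatorname{Re}t}=\Big|\exp\int q'(x)\,dt\Big|\;\operatorname{Im}\eta . \tag{3.3}$$
Call a horizontal segment *admissible* if $\operatorname{Im}\eta$ either has no zero on it, or has a single zero, which is simple and where the sign changes from $+$ to $-$. On such a segment $G$ attains its minimum at an endpoint.

**Lemma.** *Let a solution of (3.1) be holomorphic near the union of the bottom and the two vertical sides of a closed rectangle. Suppose that $\operatorname{Im}x>0$ on these three sides, that $\operatorname{Im}\eta\ne0$ on the vertical sides, and that the bottom is admissible. Then the solution is holomorphic in the whole rectangle, $\operatorname{Im}x>0$ there, and every horizontal section is admissible.*

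*Proof.* If the conclusions hold up to and including some height, they hold slightly higher. So it suffices to prove them on a section $L$, assuming them strictly below $L$.

*Holomorphy.* Let $t_0$ be an interior point of $L$. We have $\operatorname{Im}x>0$ in a half-disc below $t_0$. Map the half-disc onto the upper half-plane with $t_0$ going to infinity. The Nevanlinna representation [11] then shows that $(t-t_0)x(t)$ has a non-tangential limit $m\ge0$. By Cauchy's formula,
$$(t-t_0)^2\dot x\to-m,\qquad (t-t_0)^3\ddot x\to2m .$$
Substitution in $\ddot x=\kappa(S+x\dot x+xq)-q'\dot x$ gives $m(m-1)(\kappa m+2)=0$.

If $m=1$, then at $t_0-i\varepsilon$ the first factor of $G$ is $\varepsilon^{2+o(1)}$ and the second is $O(1/\varepsilon)$. So $G\to0$. This is impossible, since by admissibility $G$ is bounded below by its positive minimum on the vertical sides.

Hence $m=0$. The functions $X(\zeta)=\varepsilon x(t_0-i\varepsilon+\varepsilon\zeta)$ and $Y(\zeta)=\varepsilon^2\eta(t_0-i\varepsilon+\varepsilon\zeta)$ then have initial values tending to zero. They solve a system that tends to $X'=Y-X^2$, $Y'=\kappa XY$. For small $\varepsilon$ they are therefore holomorphic in $|\zeta|<2$, and $t_0$ is a regular point.

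*Positivity.* On $L$ we have $\operatorname{Im}x\ge0$. At a zero of $\operatorname{Im}x$ also $\operatorname{Im}\dot x=0$, so both $x$ and $\eta$ are real. The solution is then real along all of $L$, contrary to the hypothesis at its ends.

*Admissibility.* Suppose that $\operatorname{Im}\eta=\operatorname{Im}\dot\eta=0$ at $t_0\in L$. Then $\eta\operatorname{Im}x=0$ there, so $\eta(t_0)=0$. Also $S\ne0$, since otherwise $\eta\equiv0$. With $\zeta=t-t_0$,
$$\eta=\kappa S\big(\zeta+\tfrac{\kappa}{2}x(t_0)\zeta^2+\dots\big).$$
The zero set of $\operatorname{Im}\eta$ near $t_0$ is thus the curve
$$\operatorname{Im}\zeta=-\tfrac\kappa2\operatorname{Im}x(t_0)\,(\operatorname{Re}\zeta)^2+\dots$$
It meets slightly lower sections twice, a contradiction. So all zeros of $\operatorname{Im}\eta$ on $L$ are simple. They persist on lower sections, and therefore $L$ is admissible. ∎

## 4. Solutions joining two equilibria through a pole.

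**Proposition.** *Let $e_1<e_2<e_3$ and $e_1<b<e_3$. Suppose that (2.2) has a real solution, meromorphic near the real axis, whose only real pole is $w\sim-1/t$. Suppose also that $\dot w>0$ for $t\ne0$, $w(-\infty)=e_3$ and $w(+\infty)=e_1$. Then $b=e_2$.*

*Proof.* By (2.3) it suffices to exclude $b<e_2$.

The eigenvalues at $e_i$ are the roots of $\sigma^2-f(e_i)\sigma-\lambda P'(e_i)=0$. The points $e_1$ and $e_3$ are saddles. Let $\sigma_1<0$ be the stable eigenvalue at $e_1$, and $\sigma_3>0$ the unstable eigenvalue at $e_3$. Both increase with $b$. At $b=e_2$ the solution $\dot w=(w-e_1)(w-e_3)$ shows that $\sigma_3=-\sigma_1=e_3-e_1$. Hence for $b<e_2$
$$H_1:=\pi/|\sigma_1|<H_3:=\pi/\sigma_3 .$$

In a half-plane $\operatorname{Re}t\le-T$ the solution is a real holomorphic function of $e^{\sigma_3t}$. Take a phase variable whose derivative along the separatrix is nonzero at the saddle. For large $T$ its imaginary part has constant sign in the half-strip $\operatorname{Re}t\le-T$, $0<\operatorname{Im}t<H_3$. The same holds for $\operatorname{Re}t\ge T$, with $\sigma_1$ and $H_1$.

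We use the second form (3.2) and put $r_i=e_i-d$. Then $q(r_1)=r_2r_3$, $q(r_2)=r_1r_3$ and $q(r_3)=r_1r_2$. The eigenvalues and the slopes of the eigenvectors satisfy
$$(\sigma+\nu q'(r_i))(\sigma-2r_i)=2\nu q(r_i),\qquad \frac{d\eta}{dx}=q'(r_i)+\frac{\sigma}{\nu}. \tag{4.1}$$

*Step 1. The solution is holomorphic in the strip $0<\operatorname{Im}t<H_1$.*

The unstable slope at $e_3$ is positive. If $r_1r_2>0$, this follows from (4.1). Otherwise $r_1\le0\le r_2$, and $q'(r_3)=r_3-r_2-r_1>0$. So $\dot\eta>0$ for large negative $t$.

Suppose that $\dot\eta=2(P+x\dot x/\nu)$ has a first zero at some $t<0$. Since $P>0$ and $\dot x>0$, we have $x<0$ there. Then $r_3<0$ and $\eta>r_1r_2>0$. So $\ddot\eta=2\eta\dot x>0$, which is impossible at a first zero.

Thus $\dot\eta>0$ for all $t<0$. This argument did not use $b<e_2$. By (2.3), therefore, $\dot\eta<0$ for $t>0$, and the stable slope at $e_1$ is negative.

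Near the pole $\eta=\phi(t)^{-2}$, where $\phi$ is real holomorphic, $\phi(0)=0$ and $\phi'(0)>0$. There, above the real axis, $\operatorname{Im}\eta$ vanishes only on the curve $\operatorname{Re}\phi=0$. So the segment $|\operatorname{Re}t|\le T$ at a small positive height is admissible, and $\operatorname{Im}x>0$ on it. The Lemma applies up to any height below $H_1$.

*Step 2. We have $q>0$ on $[r_1,\infty)$, and $r_3<0$.*

On the line $\operatorname{Im}t=H_1$ the solution is real for $\operatorname{Re}t\ge T$ and is not real for $\operatorname{Re}t\le-T$. So the real solution cannot be continued along the whole line. It has a maximal half-line $\ell$ of existence, with a finite left end.

Since $\operatorname{Im}x>0$ below $\ell$, we have $\dot x\le0$ on $\ell$. We claim that $\dot\eta\ge0$ on $\ell$. If $\dot\eta(t_1)<0$, then $\operatorname{Im}\eta(t_1-i\varepsilon)>0$ for small $\varepsilon$. By admissibility and (3.3),
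$$G(t_1-i\varepsilon)\ge G(-T+iH_1-i\varepsilon).$$
As $\varepsilon\to0$, the left side tends to zero and the right side has a positive limit. This proves the claim.

At the left end of $\ell$ we have $x\to+\infty$, since otherwise the linear equation for $\eta$ would keep $\eta$ bounded too. Near that end $\dot\eta\ge0$ gives $\eta\ge-S/x\to0$. As $\eta$ is nondecreasing, analytic and nonconstant, $\eta>0$ on $\ell$. Now $\dot x\le0$ means $q(x)\ge\eta$. Hence $q>0$ on $[r_1,\infty)$.

In particular, all $r_i$ have the same sign. The definition of $d$ gives
$$(\lambda+1)(b-d)=(\nu+1)(r_1+r_2+r_3).$$
If all $r_i$ were positive, the right side would exceed $(\lambda+1)r_2$, contrary to $b<e_2$. So $r_3<0$.

*Step 3. A second strip of holomorphy.*

On the line $\operatorname{Im}t=H_3$ the solution starts as the other real branch of the unstable separatrix of $e_3$, with $\dot x<0$ and $\dot\eta<0$. It starts in the quadrant $x>r_2$, $\eta>q(r_2)>0$, which is forward invariant by (3.2). Both derivatives stay negative: $\ddot x=\nu\dot\eta$ where $\dot x=0$, and $\ddot\eta=2\eta\dot x$ where $\dot\eta=0$. So this branch exists on the whole line and tends to $e_2$.

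By (4.1) the eigenvalues at $e_2$ are real and distinct. Their product $-\lambda P'(e_2)$ is positive, so $e_2$ is a stable node. Only the larger eigenvalue $\sigma_2<0$ has an eigenvector of positive slope, so the branch is tangent to this eigenvector. Put $H_2=\pi/|\sigma_2|$.

Pass to the first form (2.4). On the branch $u>0$, and $s_3>0$ because $e_1<b<e_2$. At $e_2$ and $e_3$ we have $h=s_3/u>0$, and the eigenvectors satisfy
$$(\sigma+\lambda u)\,dh=-\lambda h\,du .$$
So $dh/du<0$ at $e_3$ and $dh/du\neq0$ at $e_2$. Initially $\dot h>0$. At a first zero of $\dot h$ we would have $\ddot h=-\lambda h\dot u>0$, so there is no such zero.

Let $t\to+\infty$ along the line. The solution tends to an equilibrium, so it extends to discs of any fixed radius about $t$. The variational equation gives, locally uniformly in $\zeta$,
$$\frac{\dot u(t+\zeta)}{\dot u(t)}\to e^{\sigma_2\zeta},\qquad \frac{\dot h(t+\zeta)}{\dot h(t)}\to e^{\sigma_2\zeta}.$$
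Fix $l<\min(H_2,H_3)$ and integrate in the vertical direction. For large $T$ we obtain $\operatorname{Im}u>0$ and $\operatorname{Im}h<0$ on $\operatorname{Re}t=T$, $H_3-l\le\operatorname{Im}t<H_3$. The same signs hold on the corresponding side $\operatorname{Re}t=-T$, and on a horizontal segment just below the height $H_3$.

Time is reversed in the first form, so the Lemma now continues the solution downwards. Therefore the solution given for $\operatorname{Re}t\le-T$ is holomorphic in the strip
$$\max(0,H_3-H_2)<\operatorname{Im}t<H_3. \tag{4.2}$$

*Step 4. The two strips overlap.*

Put
$$\Delta(w)=f^2+4\lambda P'=(2x+\nu q')^2+8\nu q .$$
By Step 2 this quadratic is positive on $[e_1,\infty)$. Write $D_i=\sqrt{\Delta(e_i)}$. We have $1/\sigma_i=(\sigma_i-f(e_i))/(\lambda P'(e_i))$ and $\sum f(e_i)/P'(e_i)=0$. It follows that
$$\frac{2\lambda}{\pi}(H_3-H_1-H_2)=\frac{(e_2-e_1)D_3-(e_3-e_1)D_2-(e_3-e_2)D_1}{(e_2-e_1)(e_3-e_1)(e_3-e_2)} .$$

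The numerator is negative. If $\Delta$ has real zeros, they lie to the left of $e_1$, and the claim follows from the concavity of $\sqrt\Delta$ on $[e_1,e_3]$. If $\Delta$ has a non-real zero $\omega$, then $D_i$ is proportional to $|e_i-\omega|$. The claim is then the strict triangle inequality applied to
$$(e_2-e_1)(e_3-\omega)=(e_3-e_1)(e_2-\omega)-(e_3-e_2)(e_1-\omega).$$

So the strip (4.2) contains the line $\operatorname{Im}t=H_1$. The continuations of Steps 1 and 3 agree for $\operatorname{Re}t\le-T$, hence on the whole overlap. The solution is therefore holomorphic along this entire line, which contradicts Step 2. ∎

## 5. Expansions without logarithms near $z=0$.

We now prove Theorem 1. The case $\lambda=1$ is trivial, so let $\lambda\ge2$. Fix $e_1<e_3$, and let $(e_2,b)$ range over the open square $(e_1,e_3)^2$.

In the variables $(1/u,h)$, equation (2.5) has a node at the origin with eigenvalues $1$ and $\lambda$. Substituting $h=\sum_{n<\lambda}h_nu^{-n}+u^{-\lambda}v$ gives
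$$\frac{dv}{du}=\frac Ru+O\Big(\frac{1+|v|}{|u|^2}\Big).$$
So the solutions with $h\to0$ are
$$h=\sum_{n<\lambda}h_nu^{-n}+u^{-\lambda}\big(K+R\ln u+o(1)\big). \tag{5.1}$$
The constant $K$ determines the solution. The limit defining $K$ is locally uniform in complex parameters and initial values, so $K$ depends on them analytically. By the Poincaré-Dulac theorem [12], (5.1) is a convergent series in $u^{-1}$ and $u^{-\lambda}(K+R\ln u)$. In particular, it is holomorphic at $u=\infty$ when $R=0$.

Consider the unstable separatrix of $e_3$ in the region $w>e_3$. On it $\dot w>0$, because $\ddot w>0$ wherever $\dot w=0$ in this region. Since $d\dot w/dw=f+\lambda P/\dot w$, it is a graph over all of $(e_3,\infty)$. By (2.4), $|h|$ decreases when $|h|>|s_3|/u$, so $h$ is bounded. Then (2.5) gives $h\to0$. By (2.3), the same is true as $u\to-\infty$ for the stable separatrix of $e_1$ in $w<e_1$.

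Write these two separatrices in the form (5.1) with $\ln|u|$ in place of $\ln u$. Denote their real constants by $K_+$ and $K_-$ respectively, and put
$$Z=K_+-K_-+i\pi R .$$
This is the difference of their constants at $u=-\infty$, after the first one is continued through the upper half-plane. The function $Z$ is real-analytic in $(e_2,b)$.

If $Z=0$, then $R=0$ and $K_+=K_-$. The two separatrices then form a single solution with a pole, as in the Proposition. Hence **$Z\ne0$ for $b\ne e_2$**.

For $b=e_2$ both separatrices are $h\equiv0$, so $Z=0$. Thus $Z/s_3$ is analytic in the square, and its imaginary part is $\pi Q$. To find its value on the diagonal $b=e_2$, put
$$h=s_3g,\qquad u_i=e_i-e_2,\qquad \mu=\lambda\,\frac{e_2-e_1}{e_3-e_1}.$$
On the diagonal, $p=(u-u_1)(u-u_3)$ and $pg'+\lambda ug=\lambda$. An integrating factor is
$$W=(u-u_1)^{\mu}(u-u_3)^{\lambda-\mu},$$
taken in the upper half-plane with $W\sim u^\lambda$. The two separatrices are regular at $u_3$ and $u_1$ respectively, so
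$$g_+=\frac{\lambda}{W}\int_{u_3}^u\frac Wp\,du,\qquad g_-=\frac{\lambda}{W}\int_{u_1}^u\frac Wp\,du .$$
Therefore, on the diagonal,
$$\frac Z{s_3}=\lambda\int_{u_3}^{u_1}\frac Wp\,du=\lambda e^{i\pi(\lambda-\mu)}\int_{u_1}^{u_3}\Big|\frac Wp\Big|\,du\ne0 .$$

So $Z/s_3$ has no zeros in the square. It has a continuous argument $\Theta$, equal to $\pi(\lambda-\mu)$ on the diagonal. The zeros of $Q$ are the points where $\Theta\in\pi\mathbb Z$.

*Proof of (a).* By positivity of its coefficients and homogeneity, $Q$ does not vanish on the closed sides $b=e_3$ and $b=e_1$ of the square. So it does not vanish in thin strips along these sides. Each strip is connected and contains an end of the diagonal. Hence
$$0<\Theta<\pi\ \text{ near } b=e_3,\qquad (\lambda-1)\pi<\Theta<\lambda\pi\ \text{ near } b=e_1 .$$
For fixed $e_2$, the function $\Theta$ therefore takes each value $(\lambda-j)\pi$, $1\le j\le\lambda-1$, at some point $b_j$. This gives $\lambda-1$ distinct zeros of a polynomial of degree $\lambda-1$. So they are simple, there are no others, and each of these values is taken exactly once. It follows that $b_j$ increases with $j$ and that
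$$\operatorname{sign}(b_j-e_2)=\operatorname{sign}(j-\mu)=\operatorname{sign}(a_j-e_2). \tag{5.2}$$

*Proof of (c).* Regard $Q$ as a form in $\xi_i=b-e_i$. By (a) and continuity, it has only real zeros on every real line with direction $(1,1,1)$. By Gårding's theorem [13], the same holds for every direction in the component of $\{Q\ne0\}\subset\mathbb R^3$ that contains $(1,1,1)$. This component contains the positive octant. So $R\ne0$ when all $\operatorname{Im}\xi_i>0$. If $b$ is outside the convex hull of the $e_i$, a common rotation brings all $\xi_i$ into the upper half-plane. This proves (c).

*Proof of (b).* We have $\partial b_j/\partial e_2\ge0$. Otherwise, replacing $e_2$ by $e_2-i\varepsilon$ would move $b_j$ into the upper half-plane, contrary to (c). By (5.2), $b_j=a_j$ when $e_2=a_j$. Monotonicity and (5.2) now give (b). ∎

## 6. Distribution of the speeds for large Fuchs indices.

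**Theorem 2.** *Let $e_1<e_2<e_3$ be fixed and $\lambda\to\infty$. The normalized counting measures of the zeros of $R$ converge weakly to the triangular law. Its density $M$ is supported on $[e_1,e_3]$, is linear on $[e_1,e_2]$ and on $[e_2,e_3]$, vanishes at $e_1$ and $e_3$, and equals $2/(e_3-e_1)$ at $e_2$.*

*Proof.* Fix $b>e_3$, so that all $s_j>0$. For $0<\tau<1$ define the increasing function $\rho(\tau)>0$ by
$$\frac{s_1}{\rho}+\frac{s_2}{\rho^2}+\frac{s_3}{\rho^3}=\frac{1-\tau}{\tau},\qquad\text{that is,}\qquad \tau=\frac{\rho^3}{P(b+\rho)} .$$
We first show that
$$\lambda^{-1}\ln R\to I(b):=\int_0^1\ln\rho\,d\tau .$$
Put $\tau_n=(n-2)/(\lambda-2)$. For $5\le n<\lambda$, formula (2.6) reads
$$\frac{1-\tau_n}{\tau_n}h_n=\frac{n-1}{n-2}s_1h_{n-1}+s_2h_{n-2}+h_1h_{n-3}+\frac12\sum_{\substack{i+j=n-2\\ i,j\ge2}}h_ih_j . \tag{6.1}$$
Here $h_1=\lambda s_3/(\lambda-1)$. For each fixed $n\ge2$, $h_n=O(1/\lambda)$, and $h_2,h_3,h_4$ are exactly of this order.

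*Lower bound.* Drop the last sum in (6.1). Since $\rho$ increases, induction gives, for large $\lambda$,
$$h_n\ge\lambda^{-2}\prod_{l=3}^n\rho(\tau_l),\qquad 2\le n<\lambda .$$
As $R\ge s_1h_{\lambda-1}$, we obtain $\liminf\lambda^{-1}\ln R\ge I$.

*Upper bound.* Fix $\varepsilon>0$. Put $\phi_l=\max\{\varepsilon,(1+\varepsilon)\rho(\tau_{l+2})\}$ for $1\le l\le\lambda-3$, and $\phi_l=\lambda^2$ for the next three indices. For large $\lambda$ this sequence is nondecreasing. So the numbers $N_n=\delta n^{-2}\phi_1\cdots\phi_n$ satisfy
$$\sum_{i+j=n}N_iN_j\le7\delta N_n .$$
Take $\delta$ small and then $n_0$ large, depending on $\varepsilon$. For large $\lambda$ we prove $h_n\le N_n$, $n\ge2$, by induction.

For $n<n_0$ this follows from $h_n=O(1/\lambda)$. For $n_0\le n\le\lambda-3$, each of $\phi_{n-2},\phi_{n-1},\phi_n$ is at least $(1+\varepsilon)\rho(\tau_n)$. The right side of (6.1) is then at most $N_n(1-\tau_n)/\tau_n$. For the last three indices, $F_n=O(\lambda)N_{n-1}\le N_n$.

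Thus $R\le N_\lambda$. Letting $\lambda\to\infty$ and then $\varepsilon\to0$ gives $\limsup\lambda^{-1}\ln R\le I$.

By Theorem 1 all zeros lie in $[e_1,e_3]$. So any weak limit $\omega$ of the counting measures satisfies
$$\int\ln(b-\xi)\,d\omega(\xi)=I(b)+\text{const},\qquad b>e_3 .$$
Integration by parts gives $I=\int_0^\infty(\mathbf 1_{\rho>1}-\tau)\,d\rho/\rho$. The Hermite-Genocchi formula for the second divided difference gives $1/P(w)=\int M(\xi)(w-\xi)^{-3}d\xi$. Hence
$$I'(b)=\int_0^\infty\frac{\rho^2P'(b+\rho)}{P(b+\rho)^2}\,d\rho=\int_0^\infty\frac{2\rho\,d\rho}{P(b+\rho)}=\int\frac{M(\xi)\,d\xi}{b-\xi}.$$
A compactly supported measure is determined by its Cauchy transform near infinity, so $d\omega=M\,d\xi$. ∎

## 7. Divergence of expansions near $z=\infty$.

Let $\beta=0$ and $C_0\ne0$. In [1] there are expansions at infinity in powers of $z^{-1/2}$ when $\gamma=0$, and in powers of $z^{-1}$ when $\gamma\ne0$. Their coefficients are polynomials in $\ln z$, and they contain one arbitrary constant. We say that such an expansion *diverges* if already its terms without logarithms form a series with zero radius of convergence.

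**Theorem 3.** *Let $\beta=0$ and $C_0\neq0$.*

*(a) If $\gamma=0$, these expansions diverge for every real $\alpha$.*

*(b) If $\gamma\ne0$, they diverge whenever $2C_0^2-\alpha\gamma C_0-2\gamma^2<0$. For fixed $\alpha$ and $\gamma$ they diverge for almost all $C_0$.*

*Proof.* There is a unique formal series $Y(w)=O(w^2)$ with
$$YY'=(\alpha w-C_0)Y-\gamma w^2+2w^3 .$$
The expansions are obtained by inverting
$$z+\text{const}=\int\frac{dw}{Y}=V(w)+B_0\ln w,$$
where $V$ is a formal Laurent series. Put $\xi=z^{-1/m}$, with $m=2$ in (a) and $m=1$ in (b). The part $w_0(\xi)$ without logarithms satisfies
$$\xi^{-m}+\text{const}=V(w_0)+B_0\ln(w_0/\xi).$$
If $w_0$ converges, then so do its inverse, $V$ and $Y$. So it suffices to prove that $Y$ diverges.

(a) Suppose that $Y$ converges. The two roots $c$ have opposite signs; choose the one with $cC_0<0$. Then $P=w^3$, $b<0$ and $d>0$.

Equation (2.2) has an analytic invariant curve $\dot w=y(w)=aw^3+\dots$, where $a=-\lambda/f(0)>0$. Since $1/y=(y'-f)/(\lambda w^3)$, the residue of $1/y$ at zero is $B=3a/\lambda>0$.

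Choose $t=\int dw/y$ real for $w>0$, and continue it through the upper half-plane. Then $\operatorname{Im}t=\pi B$ for $w<0$. The inverse function is holomorphic for large $|t|$ with $|\arg t|<3\pi/2$, and
$$w\sim i(2at)^{-1/2}.$$
It is real only on two half-lines: $\arg t=\pi$, and $\operatorname{Im}t=\pi B$ with $\arg t$ near $-\pi$.

On the invariant curve, $h$ and $\eta$ are real holomorphic functions of $w$. Their derivatives at zero are $-b\ne0$ and $d\ne0$. So their imaginary parts do not vanish where $w$ is small and $\operatorname{Im}w>0$.

Cut a large square centred at $t=0$ along the line $\operatorname{Im}t=\pi B/2$. Starting from the right end of the cut, follow the boundary of the square upwards and downwards to the left end. On both paths $\operatorname{Im}w>0$.

Apply the Lemma in the first form to the upper rectangle, and in the second form to the lower one. Both solutions are holomorphic along the cut. They agree near its right end, so they agree along all of it. But at the left end one has $\arg w$ near $0$ and the other has $\arg w$ near $\pi$. This is a contradiction.

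(b) Put $\theta=C_0/\gamma$ and
$$Y=-\frac{\gamma}{C_0}w^2\Big(1+\sum_{n\ge1}v_n\big(\gamma w/C_0^2\big)^n\Big).$$
Then
$$v_1=2+\alpha\theta-2\theta^2,\qquad v_{n+1}=(n+4+\alpha\theta)v_n+\sum_{i+j=n}(i+2)v_iv_j .$$
The inequality in (b) means $v_1>0$, and it implies $\alpha\theta>-2$. So all $v_n$ are positive and $v_{n+1}\ge(n+2)v_n$. The series diverges.

For the last claim we use a standard argument with polynomial coefficients, as in [14]. The coefficient $v_n$ is a polynomial in $\theta$ of degree at most $2n$. If the series converged on a set of positive measure, we would have $|v_n(\theta)|\le A^n$ for all $n$ on some bounded set of positive measure. The Remez inequality would then bound $v_n(0)$ geometrically. This is false, because $v_1(0)=2>0$. ∎

When $2C_0^2-\alpha\gamma C_0-2\gamma^2=0$, all $v_n$ vanish, and the expansion sums to the rational solution found in [1]. We do not decide whether there are exceptional speeds of convergence in the range where this quantity is positive.

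## 8. Conclusion.

For the travelling waves of the Burgers-Huxley equation we have proved the following.

1) For every integer Fuchs index $k\ge3$ and three distinct real equilibria, the expansion near the pole is free of logarithms at exactly $k$ speeds, counted with multiplicity. All of these speeds are real.

2) Three of the speeds belong to the known kinks. The other $k-3$ are distinct, and each is located by Theorem 1(b).

3) For complex equilibria, logarithms can disappear only if the number $b$ from (2.1) lies in the triangle that they span.

4) For real equilibria the corresponding values of $b$ are distributed by the triangular law as $k\to\infty$.

5) For $\beta=0$ and $C_0\ne0$, the expansions at infinity always diverge if $\gamma=0$, and they diverge for almost all speeds if $\gamma\ne0$.
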